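\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\drm}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{\bfseries A short proof of the Strichartz inequalities\\
with white noise potential on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Strichartz inequalities of Mouzard and Zachhuber
for the Schr\"odinger group of the Anderson Hamiltonian on a compact surface.
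An exponential change of unknown and a Neumann series replace the
paracontrolled description of the operator. The same tools show that the wave
equation satisfies the same Strichartz inequalities with and without noise, up
to an arbitrarily small loss of derivatives.
\end{abstract}

{\footnotesize\textbf{MSC 2020 --} 35J10; 60H25; 58J05}

\tableofcontents

\section*{Introduction}

The Anderson Hamiltonian on a compact surface $M$ is the random operator
$$
H=\lim_{\eps\to0}\big(-\Delta+\xi_\eps-c_\eps\big),
$$
where $\xi_\eps$ is a regularisation of the spatial white noise $\xi$ and
$c_\eps$ is a diverging counterterm. It was constructed on the torus by Allez
and Chouk \cite{AC} and on surfaces by Mouzard \cite{Mouzard}, in both cases
with the paracontrolled calculus that originates in \cite{GIP}. After the work
of Zachhuber \cite{Zachhuber} on the torus, Mouzard and Zachhuber proved in
\cite[Theorem 2.3]{MZ} that, on a surface without boundary, almost surely
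\begin{equation}\label{eq:intro}
\|e^{itH}u\|_{L^p([0,1],L^q)}\lesssim\|u\|_{\CH^{\frac1p+\kappa}}
\qquad\text{for }\frac2p+\frac2q=1\text{ and }\kappa>0.
\end{equation}
Up to $\kappa$, this is the bound of Burq, G\'erard and Tzvetkov \cite{BGT} for
the Laplacian. Their proof parametrises the domain of $H$ by a map $\Gamma$
built from a second order paracontrolled expansion. Estimates on correctors and
commutators then show that $H^\sharp=\Gamma^{-1}H\Gamma$ differs from $-\Delta$
by an operator of order $1+\kappa$.

\medskip

A more elementary tool is the change of unknown $u=e^Xv$ with
$\Delta X\simeq\xi$, due to Hairer and Labb\'e \cite{HL} and applied to the
Schr\"odinger equation by Debussche and Weber \cite{DW}. It gives the quadratic
form of $H$, see Matsuda and van Zuijlen \cite{MvZ} and Mouzard and Ouhabaz
\cite{MO}. The work closest to ours is by Tzvetkov and Visciglia
\cite[Proposition 3.1]{TV}, who used it to prove Strichartz inequalities for
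the regularised equation on the torus; see \cite{DLTV} for the plane. Their
constants grow like a power of $|\log\eps|$, so that \eqref{eq:intro} does not
follow. The recent inequalities of \cite{MZ26} for the limiting equation on the
full space rely again on a map $\Gamma$, and it is suggested there that
paracontrolled calculus is needed for such results.

\medskip

In this paper, we obtain \eqref{eq:intro} from the exponential transform alone.
With $L=1-\Delta$, one has
$$
e^{-X}He^X=L+B\qquad\text{with}\qquad B:\CH^{1+\delta}\to\CH^{-\delta}
$$
for any small $\delta>0$. The operator $B$ does not take values in $L^2$. This
is the defect that $\Gamma$ repairs and that produces the logarithms of
\cite{TV}, but it does no harm. It costs a factor $K^\delta$ at frequency $K$,
whereas Duhamel's formula is only used on time intervals of length at most
$K^{-1}$. What one does need is a bound on $v$ in $\CH^{1+\delta}$ at all
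times. For this we cut the data with the spectral projectors of $H$ instead of
those of the Laplacian. They commute with the flow, so the bound becomes an
elliptic estimate, and this estimate comes from the Neumann series that
constructs $H$.

\medskip

No paracontrolled expansion, corrector or commutator appears, and we use no
result from \cite{MZ}. The inputs are the semiclassical Strichartz inequality
for the Laplacian, basic estimates on products, and the convergence of the
enhanced noise from which $H$ is defined. The slicing of time is that of
\cite{BGT}, with a step fixed by the larger of two frequencies as in
\cite{Zachhuber,MZ}. Localising with respect to the perturbed operator is a
familiar device for potentials of low integrability, see for instance Huang and
Sogge \cite{HS}.

\bigskip

\noindent\textbf{Organisation of the paper.} \textit{The first section} states
the inputs and constructs $H$. \textit{The second section} proves
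\eqref{eq:intro}, together with its versions for surfaces with boundary and for
$H^\sharp$. \textit{The last section} is a complement on the wave equation.
Statements of \cite{MZ} are numbered as in its arXiv version.

\section{Preliminaries}

\subsection{Strichartz inequalities on manifolds}

Let $M$ be a smooth compact Riemannian surface and $L:=1-\Delta$, with
Dirichlet conditions if $M$ has a boundary. The Sobolev space $\CH^s$ has norm
$\|L^{s/2}f\|_{L^2}$, and $\CC^s$ is the H\"older--Besov space associated to
$L$. The letters $K,N$ always denote elements of $\{1,2,4,\ldots\}$. We set
$$
I_K:=\big(K^2/4,K^2\big]\qquad\text{and}\qquad\pi_K:=\mathbf 1_{I_K}(L),
$$
and we abbreviate $L^p([0,1],L^q(M))$ to $L^pL^q$. Dispersion enters through
the following result, see \cite[Proposition 2.9]{BGT} for (a) and Blair, Smith
and Sogge \cite[Section 2]{BSS} for (b).

\begin{theorem}\label{thm:free}
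Let $p\in[2,\infty]$ and $q\in[2,\infty)$. Assume that either
\begin{itemize}
\item[(a)] $M$ has no boundary, $\frac2p+\frac2q=1$ and $\gamma=0$, or
\item[(b)] $M$ has a boundary, $\frac3p+\frac2q=1$ and $\gamma=\frac1p$.
\end{itemize}
Then for every $K$ and every interval $J$ of length at most $K^{-1}$,
\begin{equation}\label{eq:free}
\|e^{itL}\pi_Kf\|_{L^p(J,L^q)}\lesssim K^\gamma\|\pi_Kf\|_{L^2}.
\end{equation}
\end{theorem}

The statement in \cite{BGT} involves a smooth spectral cut-off, which one takes
equal to $1$ on the spectral support of $\pi_Kf$. Without boundary,
\eqref{eq:free} also holds at the endpoint $(p,q)=(2,\infty)$ with any
$\gamma>0$. This follows from H\"older's inequality in time and the Bernstein
inequality $\|\pi_Kf\|_{L^\infty}\lesssim K^{2/r}\|\pi_Kf\|_{L^r}$ with $r$
large.

\subsection{Basics on products and on the noise}

We use the classical rule that two distributions can be multiplied when their
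regularities have a positive sum, in the following form.

\begin{lemma}\label{lem:product}
Let $0<\eta<\delta<\frac12$. Then
$$
\|fg\|_{\CH^{-\delta}}\lesssim\|f\|_{\CC^{-\eta}}\|g\|_{\CH^\delta}
\qquad\text{and}\qquad
\|\nabla f\cdot\nabla g\|_{\CH^{-\delta}}
\lesssim\|f\|_{\CC^{1-\eta}}\|g\|_{\CH^{1+\delta}}.
$$
Moreover, multiplication by a $(1-\eta)$-H\"older function is bounded on
$\CH^s$ for $|s|\le1-\delta$.
\end{lemma}

This is \cite[Theorems 2.82 and 2.85]{BCD} read in local charts. If $M$ has a
boundary, the spaces $\CH^{\pm\delta}$ and $\CC^{-\eta}$ carry no boundary
condition \cite{Guidetti}, and one extends the factors to a larger surface. For
the last assertion, multiplication preserves the vanishing of the trace when
$s=1-\delta$, and the other values of $s$ follow by duality and interpolation.

\medskip

We take the same regularisation and the same counterterm as in
\cite{Mouzard,MZ}. Thus $\xi_\eps$ is the smooth real regularised noise and
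$$
X_\eps:=-\int_0^1e^{t\Delta}\xi_\eps\drm t,\qquad
c_\eps:=\mathbb E[X_\eps\odot\xi_\eps],\qquad
H_\eps:=-\Delta+\xi_\eps-c_\eps.
$$
Here $\odot$ is the resonant product, denoted $\mathsf\Pi$ in these works. All
we need to know about this bilinear map is that, for $a,b\in(-2,2)$,
\begin{align}
\|f\odot g\|_{L^\infty}&\lesssim\|f\|_{\CC^a}\|g\|_{\CC^b}
&&\text{if }a+b>0,\label{eq:res1}\\
\|fg-f\odot g\|_{\CC^b}&\lesssim\|f\|_{\CC^a}\|g\|_{\CC^b}
&&\text{if }b<0<a,\label{eq:res2}
\end{align}
see \cite[Section 1.3]{Mouzard}, whose framework includes Dirichlet conditions.
The probabilistic input is the construction of the enhanced noise in
\cite[Section 2.1]{Mouzard}. It gives a sequence $\eps\to0$ along which, almost
surely and for every $\eta\in(0,1)$,
\begin{equation}\label{eq:noise}
\big(\xi_\eps,\ X_\eps\odot\xi_\eps-c_\eps\big)
\quad\text{converges in}\quad\CC^{-1-\eta}\times\CC^{-\eta}.
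\end{equation}
We fix such a realisation, on which the constants may depend; the rest of the
paper is deterministic. By the Schauder estimate, $X_\eps$ converges to a real
function $X$ in every $\CC^{1-\eta}$.

\medskip

The exponential transform produces the potential
$$
Z_\eps:=\xi_\eps-c_\eps-\Delta X_\eps-|\nabla X_\eps|^2-1.
$$
In \cite{HL,DW,MO}, the noise is enhanced directly with the renormalised square
of $\nabla X_\eps$. The next lemma only translates \eqref{eq:noise} into this
convention, so that our operator is exactly the one of \cite{MZ}.

\begin{lemma}\label{lem:Z}
The sequence $Z_\eps$ has a limit $Z$ in $\CC^{-\eta}$ for every
$\eta\in(0,1)$.
\end{lemma}

\begin{proof}
For $f,g\in\CC^{3/2}$, set
\begin{align*}
D(f,g)&:=2\nabla f\cdot\nabla g+f\odot\Delta g+g\odot\Delta f\\
&\phantom{:}=\Delta(fg)-(f\Delta g-f\odot\Delta g)-(g\Delta f-g\odot\Delta f).
\end{align*}
We have $\Delta X_\eps=\xi_\eps-r_\eps$, where $r_\eps:=e^\Delta\xi_\eps$
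converges in every $\CC^a$. Hence
$$
Z_\eps=(X_\eps\odot\xi_\eps-c_\eps)+(r_\eps-1-X_\eps\odot r_\eps)
-\tfrac12D(X_\eps,X_\eps).
$$
The first two terms converge by \eqref{eq:noise} and \eqref{eq:res1}. It is
thus enough to bound $D(f,g)$ in $\CC^{-\eta}$ when $f$ and $g$ have norm one
in $\CC^{1-\nu}$, with $\nu:=\eta/12$. Their smooth Littlewood--Paley pieces
satisfy $\|f_K\|_{\CC^a}+\|g_K\|_{\CC^a}\lesssim K^{a-1+\nu}$. Use the first
expression for $D$ and \eqref{eq:res1} with $a=1+\nu$, then the second one and
\eqref{eq:res2} with $a=\frac12$. This gives
$$
\|D(f_K,g_N)\|_{L^\infty}\lesssim(KN)^{2\nu}\qquad\text{and}\qquad
\|D(f_K,g_N)\|_{\CC^{-3/2}}\lesssim(KN)^{\nu-\frac12}.
$$
Interpolating with weight $2\eta/3$ on the second bound, we get
$\|D(f_K,g_N)\|_{\CC^{-\eta}}\lesssim(KN)^{2\nu-\eta/3}=(KN)^{-\eta/6}$, which
is summable in $K$ and $N$.
\end{proof}

\subsection{Construction of the Anderson Hamiltonian}

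From now on, $\delta\in(0,\frac19]$ is arbitrary. For $v\in\CH^2$, the Leibniz
rule gives
\begin{equation}\label{eq:conjeps}
e^{-X_\eps}H_\eps(e^{X_\eps}v)=(L+B_\eps)v\qquad\text{with}\qquad
B_\eps v:=-2\nabla X_\eps\cdot\nabla v+Z_\eps v.
\end{equation}
By Lemmas \ref{lem:product} and \ref{lem:Z}, the operators $B_\eps$ converge in
norm to
\begin{equation}\label{eq:B}
B:=-2\nabla X\cdot\nabla+Z\ :\ \CH^{1+\delta}\to\CH^{-\delta}.
\end{equation}

\begin{proposition}\label{prop:H}
The operators $H_\eps$ converge in the norm resolvent sense to a self-adjoint
operator $H$ which is bounded from below. For $u\in\CD(H)$ and every $N$, we
have
\begin{gather}
\|e^{-X}u\|_{\CH^{1+\delta}}
\lesssim N^{\delta-1}\|Hu\|_{L^2}+N^{\delta+1}\|u\|_{L^2},\label{eq:elliptic}\\
e^{-X}Hu=(L+B)e^{-X}u.\label{eq:conj}
\end{gather}
\end{proposition}

\begin{proof}
For $R\ge1$ and $0\le s\le1-\delta$, the spectral theorem gives
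$$
\|(L+R^2)^{-1}\|_{\CH^{-s}\to\CH^{1+\delta}}\le R^{s+\delta-1}.
$$
Taking $s=\delta$, we find $R_0\ge1$ such that $(L+R^2)^{-1}B_\eps$ and
$(L+R^2)^{-1}B$ have norm at most $\frac12$ on $\CH^{1+\delta}$ for all $\eps$
and all $R\ge R_0$. By the Neumann series, $L+B_\eps+R^2$ and $L+B+R^2$ are
then isomorphisms from $\CH^{1+\delta}$ to $\CH^{\delta-1}$, the inverses
converge in norm, and
\begin{equation}\label{eq:neumann}
\|(L+B+R^2)^{-1}\|_{L^2\to\CH^{1+\delta}}\le2R^{\delta-1}.
\end{equation}
By \eqref{eq:conjeps}, $H_\eps+R^2$ is injective for $R\ge R_0$. Since $H_\eps$
has discrete spectrum, this means that $H_\eps>-R_0^2$. Moreover
$$
(H_\eps+R_0^2)^{-1}=e^{X_\eps}(L+B_\eps+R_0^2)^{-1}e^{-X_\eps}
\longrightarrow G:=e^X(L+B+R_0^2)^{-1}e^{-X}
$$
in operator norm on $L^2$. The operator $G$ is self-adjoint and nonnegative as
a limit of such operators, and it is injective by its formula. Thus
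$H:=G^{-1}-R_0^2$ is self-adjoint on the range of $G$, is bounded from below,
and is the norm resolvent limit of $H_\eps$. The formula for $G$ gives
$e^{-X}u\in\CH^{1+\delta}$ and \eqref{eq:conj} for $u\in\CD(H)$. Hence
$(L+B+R^2)e^{-X}u=e^{-X}(H+R^2)u$, and \eqref{eq:elliptic} follows from
\eqref{eq:neumann} with $R=R_0N$.
\end{proof}

The operator of \cite{Mouzard,MZ} is the resolvent limit of the same $H_\eps$,
so it is equal to $H$. We add a constant to $H$ and $Z$ so that $H\ge1$. This
preserves \eqref{eq:B}, \eqref{eq:elliptic} and \eqref{eq:conj}, and it only
multiplies $e^{itH}$ by a phase.

\section{Strichartz inequalities for the stochastic Schr\"odinger equation}

\subsection{Bernstein inequalities for the Anderson Hamiltonian}

Let $\Pi_N:=\mathbf 1_{I_N}(H)$. The following proposition says that a function
in the range of $\Pi_N$ has the Sobolev norms of a function of frequency $N$.

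\begin{proposition}\label{prop:bernstein}
For $u\in L^2$ and $|s-\delta|\le1$, we have
\begin{equation}\label{eq:bern1}
\|e^{-X}\Pi_Nu\|_{\CH^s}\lesssim N^s\|u\|_{L^2}.
\end{equation}
For $|s|\le1-\delta$, we have
\begin{equation}\label{eq:bern2}
\|\Pi_Nu\|_{\CH^s}\lesssim N^s\|u\|_{L^2}\qquad\text{and}\qquad
\|\Pi_Nu\|_{L^2}\lesssim N^{-s}\|u\|_{\CH^s}.
\end{equation}
\end{proposition}

\begin{proof}
The case $s=\delta+1$ of \eqref{eq:bern1} follows from \eqref{eq:elliptic}. For
$s=\delta-1$, we combine this case with \eqref{eq:conj} to get
$$
\|e^{-X}\Pi_Nu\|_{\CH^{\delta-1}}
=\|(L+B)e^{-X}H^{-1}\Pi_Nu\|_{\CH^{\delta-1}}
\lesssim N^{\delta+1}\|H^{-1}\Pi_Nu\|_{L^2}
\lesssim N^{\delta-1}\|u\|_{L^2}.
$$
The intermediate values follow by interpolation. Multiplying by $e^X$ with
Lemma \ref{lem:product} gives the first bound in \eqref{eq:bern2}, and the
second one is its dual.
\end{proof}

\subsection{Strichartz inequalities for the Schr\"odinger group}

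We can now prove the theorem of Mouzard and Zachhuber.

\begin{theorem}\label{thm:main}
The following holds almost surely for every $\kappa>0$. If $M$ has no boundary
and $p,q\in[2,\infty]$ satisfy $\frac2p+\frac2q=1$, then
$$
\|e^{itH}u\|_{L^p([0,1],L^q)}\lesssim\|u\|_{\CH^{\frac1p+\kappa}}.
$$
If $M$ has a boundary and $p\in(3,\infty]$, $q\in[2,\infty)$ satisfy
$\frac3p+\frac2q=1$, then
$$
\|e^{itH}u\|_{L^p([0,1],L^q)}\lesssim\|u\|_{\CH^{\frac2p+\kappa}}.
$$
\end{theorem}

Both cases are treated at once. Let $\gamma$ be as in \eqref{eq:free}, with
$\gamma\in(0,\frac16)$ arbitrary at the endpoint $(2,\infty)$, and set
$\sigma:=\frac1p+\gamma<\frac23$. We start with a single spectral block.

\begin{lemma}\label{lem:block}
If $u=\Pi_Nu$, then
$\|e^{itH}u\|_{L^pL^q}\lesssim N^{\sigma+2\delta}\log(2N)\|u\|_{L^2}$.
\end{lemma}

\begin{proof}
Assume $\|u\|_{L^2}=1$. Since $X$ is bounded, it is enough to estimate
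$v(t):=e^{-X}e^{itH}u$, which solves $\partial_tv=i(L+B)v$ by \eqref{eq:conj}.
Fix $K$ and let $R:=\max(K,N)$. The function $e^{itH}u$ stays in the range of
$\Pi_N$, so \eqref{eq:bern1} with $s=0,1,1+\delta$ and \eqref{eq:B} give
$$
\|\pi_Kv(t)\|_{L^2}\lesssim NR^{-1}\qquad\text{and}\qquad
\|\pi_KBv(t)\|_{L^2}\lesssim R^\delta N^{1+\delta}
$$
for all $t$. Cut $[0,1]$ into $R$ intervals $J=[t_0,t_0+R^{-1}]$. On each of
them, we write
$$
\pi_Kv(t)=e^{i(t-t_0)L}\pi_Kv(t_0)
+i\int_{t_0}^te^{i(t-\tau)L}\pi_KBv(\tau)\drm\tau.
$$
As $|J|\le K^{-1}$, the bound \eqref{eq:free} and Minkowski's inequality yield
$$
\|\pi_Kv\|_{L^p(J,L^q)}
\lesssim R^\gamma\big(NR^{-1}+R^{-1}R^\delta N^{1+\delta}\big)
\lesssim N^{1+\delta}R^{\gamma+\delta-1}.
$$
Putting the intervals together costs a factor $R^{1/p}$. Since
$\sigma+\delta<1$, we conclude that
$$
\|v\|_{L^pL^q}\le\sum_K\|\pi_Kv\|_{L^pL^q}
\lesssim N^{1+\delta}\sum_K\max(K,N)^{\sigma+\delta-1}
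\lesssim N^{\sigma+2\delta}\log(2N).
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta\le\frac1{12}$, so that $s:=\sigma+3\delta\le1-\delta$. By Lemma
\ref{lem:block} and \eqref{eq:bern2},
$$
\|e^{itH}u\|_{L^pL^q}
\lesssim\sum_NN^{\sigma+2\delta}\log(2N)\|\Pi_Nu\|_{L^2}
\lesssim\sum_NN^{-\delta}\log(2N)\|u\|_{\CH^s}
\lesssim\|u\|_{\CH^{\sigma+3\delta}}.
$$
This is the result, as $\delta$ is arbitrarily small, and so is $\gamma$ at the
endpoint.
\end{proof}

Minkowski's inequality gives the inhomogeneous version.

\begin{corollary}\label{cor:inhom}
Let $(p,q)$ be as in Theorem \ref{thm:main} and let $s$ be the corresponding
Sobolev exponent. Then
$$
\Big\|\int_0^te^{i(t-\tau)H}f(\tau)\drm\tau\Big\|_{L^pL^q}
\lesssim\int_0^1\|f(\tau)\|_{\CH^s}\drm\tau.
$$
\end{corollary}

\begin{remark}
These bounds are also stated in \cite{MZ} for the group
$e^{itH^\sharp}=\Gamma^{-1}e^{itH}\Gamma$, and this form follows from ours. By
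its definition, $\Gamma$ is the bounded inverse on $L^2$ of $1-S$, where $S$ is
a paraproduct whose high frequency factor is a fixed function lying in every
$\CC^{1-\eta}$. Like any such paraproduct, $S$ is bounded on $L^q$ for
$q\in[2,\infty]$ and from $L^2$ to $\CH^s$ for $s<1$. Thus $\Gamma^{-1}=1-S$ is
bounded on $L^q$, and both $\Gamma^{-1}$ and $\Gamma=1+S\Gamma$ are bounded on
$\CH^s$ for $0\le s<1$. Decreasing $\kappa$ so that $s<1$, we obtain
$$
\|e^{itH^\sharp}w\|_{L^pL^q}\lesssim\|e^{itH}\Gamma w\|_{L^pL^q}
\lesssim\|\Gamma w\|_{\CH^s}\simeq\|w\|_{\CH^s}.
$$
\end{remark}

\section{Strichartz inequalities for the stochastic wave equation}

Mouzard and Zachhuber deduce inequalities for the wave equation from bounds on
spectral projectors, and they expect that these can be improved. Proposition
\ref{prop:bernstein} allows a direct comparison with the equation without
noise. Given $p\in[2,\infty]$, $q\in[2,\infty)$ and $\sigma\in[0,1)$, we say
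that $A\in\{L,H\}$ satisfies $W(p,q,\sigma)$ if, for every $\kappa>0$,
$$
\Big\|\cos(t\sqrt A)u_0+\frac{\sin(t\sqrt A)}{\sqrt A}u_1\Big\|_{L^pL^q}
\lesssim\|u_0\|_{\CH^{\sigma+\kappa}}+\|u_1\|_{\CH^{\sigma-1+\kappa}}.
$$

\begin{theorem}\label{thm:wave}
Almost surely, $H$ satisfies $W(p,q,\sigma)$ if and only if $L$ does.
\end{theorem}

\begin{proof}
By \eqref{eq:bern2} with $\delta$ small, the property for $H$ is equivalent to
\begin{equation}\label{eq:waveblock}
\|e^{\pm it\sqrt H}\Pi_Nu\|_{L^pL^q}\lesssim N^{\sigma+\kappa}\|u\|_{L^2}
\qquad\text{for every }\kappa>0.
\end{equation}
Indeed, one takes $(u_0,u_1)=(\Pi_Nu,\pm i\sqrt H\Pi_Nu)$ in one direction and
sums over $N$ in the other. The same is true for $L$ and $\pi_K$. Let
$\delta<\frac1q$ and $R:=\max(K,N)$, and consider the operators on $L^2$
$$
T=T_{K,N}:=\pi_Ke^{-X}\Pi_N\qquad\text{and}\qquad
E:=TH-LT=\pi_KBe^{-X}\Pi_N.
$$
We have $\|T\|\lesssim1$, and $\|E\|\lesssim R^{1+2\delta}$ by \eqref{eq:B} and
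\eqref{eq:bern1}. Write $T=L^{-1}\pi_K(TH-E)$ if $K\ge4N$ and
$T=(LT+E)H^{-1}\Pi_N$ if $N\ge4K$. In both cases
$\|T\|\le\frac14\|T\|+4R^{-2}\|E\|$, hence
\begin{equation}\label{eq:off}
\|T_{K,N}\|\lesssim R^{2\delta-1}\qquad\text{unless }N/2\le K\le2N.
\end{equation}

Assume that $L$ satisfies $W(p,q,\sigma)$. For $\|u\|_{L^2}=1$, decompose
$$
e^{\pm it\sqrt H}\Pi_Nu=e^X\sum_Kw_K(t)\qquad\text{with}\qquad
w_K(t):=T_{K,N}e^{\pm it\sqrt H}u.
$$
The Sobolev embedding gives $\|\pi_K\|_{L^2\to L^q}\lesssim K^{1-2/q}$, so the
terms covered by \eqref{eq:off} contribute at most a constant times
$\sum_KK^{2\delta-2/q}<\infty$. At most three terms remain, and they satisfy
$$
(\partial_t^2+L)w_K=-Ee^{\pm it\sqrt H}u,\qquad
\|w_K(0)\|_{L^2}\lesssim1,\qquad\|\partial_tw_K(0)\|_{L^2}\lesssim N.
$$
Duhamel's formula gives
$\|w_K\|_{L^pL^q}\lesssim N^{\sigma+\kappa}(1+N^{-1}\|E\|)
\lesssim N^{\sigma+\kappa+2\delta}$. This proves \eqref{eq:waveblock} since
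$\kappa$ and $\delta$ are arbitrarily small.

For the converse, exchange the roles of $(L,\pi_K)$ and $(H,\Pi_N)$. The
argument applies to $T^*=\Pi_Ne^{-X}\pi_K$, because $T^*L-HT^*=-E^*$ and
$\|\Pi_N\|_{L^2\to L^q}\lesssim N^{1-2/q}$ by \eqref{eq:bern2}.
\end{proof}

For the exponents below, the wave inequalities for $-\Delta$ are known, see
\cite{BSSwave} and the references given there. They extend to $L$ by treating
the mass term as a source.

\begin{corollary}\label{cor:wave}
Let $p\in[2,\infty]$ and $q\in[2,\infty)$. Assume $\frac2p+\frac1q\le\frac12$
if $M$ has no boundary and $\frac3p+\frac1q\le\frac12$ otherwise. Then $H$
almost surely satisfies $W\big(p,q,1-\frac1p-\frac2q\big)$.
\end{corollary}

\begin{remark}
The wave inequalities of \cite{MZ} are stated with other exponents, and we do
not recover all of them. Without boundary, \cite[Theorem 3.7]{MZ} asserts
$W(p,q,\sigma)$ for $p\le q$ and $\sigma=\frac32-\frac2p+\frac1q<1$. This
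follows from Corollary \ref{cor:wave} and H\"older's inequality in time
whenever $\sigma\ge\frac34-\frac3{2q}$. In the remaining cases, such as
$(p,q)=(2,20)$, it fails on the flat torus, by Theorem \ref{thm:wave} and
Knapp's example. Indeed, let $f$ be the sum of the $e^{in\cdot x}$ over
$N\le n_1\le2N$ and $|n_2|\le\sqrt N$. Then $\|f\|_{L^2}\simeq N^{3/4}$, while
$|e^{it\sqrt L}f|\gtrsim N^{3/2}$ for $|t|\le c$, $|x_1+t|\le c/N$ and
$|x_2|\le c/\sqrt N$, with $c>0$ small. Hence $W(p,q,\sigma)$ requires
$\sigma\ge\frac34-\frac3{2q}$. This has no effect on the results of \cite{MZ}
for the Schr\"odinger equation.
\end{remark}

\end{document}
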